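\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.72]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}

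\title{Torsion of abelian varieties over fields\\ cut out by \'etale cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety and $Y$ a smooth projective variety over a number field $K$. Let $K_Y$ be the extension cut out by the $\ell$-adic cohomology of $Y$ for all primes $\ell$; if $Y$ is an abelian variety, this is its torsion field. We prove that $A$ has finite torsion over every finite extension of $K_Y$ if and only if, at some place of good reduction, no Frobenius eigenvalue of $A$ depends multiplicatively on those of $Y$. For pairs of abelian varieties, Achter, Duan and Wang had solved this finiteness problem assuming the Mumford--Tate conjecture. Our criterion is unconditional. We deduce that for fixed $Y$ only finitely many geometric isogeny classes of simple abelian varieties acquire infinite torsion.
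\end{abstract}

\section{Introduction}

Let $K$ be a number field with absolute Galois group $\Gal(K)$, and let $Y/K$ be a smooth projective geometrically connected variety of positive dimension. Denote by $K_Y$ the fixed field of the kernel of
$$\Gal(K)\longrightarrow\prod_\ell\GL\Big(\bigoplus_iH^i(Y_{\ol K},\Q_\ell)\Big).$$
Extending the terminology of \cite{ADW}, we call an abelian variety $A/K$ {\em essentially torsion finite for $Y$} if $A(L)_\tors$ is finite for every finite extension $L$ of $K_Y$.

For $Y=\PP^1$ the field $K_Y$ is the maximal cyclotomic extension of $K$. Ribet \cite{RibetApp} proved that every abelian variety has finite torsion over it, and R\"ossler and Szamuely \cite{RS} extended this to \'etale cohomology of odd degree. For an abelian variety $Y=B$ one has $K_B=K(B_\tors)$. Achter, Duan and Wang \cite[Question~1.1]{ADW} asked whether $A(K_B)_\tors$ is finite when $A$ and $B$ have no common geometric isogeny factor. For two elliptic curves this follows from the work of Serre \cite{Serre72}. In general there are exceptions (cf.~\cite{Lombardo}, \cite{ADW}), and the problem is to determine them. The following conditional answer is known, where $\MT$ denotes the Mumford--Tate group.

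\begin{thm}[{\cite[Thm.~1.3]{ADW}}]\label{adw}
Let $A$ and $B$ be geometrically simple abelian varieties over $K$ which both satisfy the Mumford--Tate conjecture. Then $A$ is essentially torsion finite for $B$ if and only if $\dim\MT(A\times B)>\dim\MT(B)$.
\end{thm}

The main difficulty, stressed in \cite{ADW}, is that $A(K_B)$ might contain a point of order $\ell$ for a sparse infinite set of primes, although each of its $\ell$-primary parts is finite. The Mumford--Tate conjecture excludes this because it provides one algebraic group over $\Q$ that describes the Galois images for all $\ell$.

In this article we solve the problem without any conjecture, and for arbitrary $Y$. For a place $v$ of good reduction, let $\Phi_v(Y)\subset\ol\Q^\times$ be the set of numbers having a positive power in the group generated by the eigenvalues of Frobenius at $v$ on the cohomology of $Y$. Let $G_\ell(Y)$ be the identity component of the $\ell$-adic algebraic monodromy group of $Y$. Its rank $r(Y)$ does not depend on $\ell$.

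\begin{thm}\label{main} {\bf (cf.~Theorem~\ref{precise})}
An abelian variety $A/K$ is essentially torsion finite for $Y$ if and only if there is a place $v$, of good reduction for $A$ and $Y$, at which no eigenvalue of Frobenius on $H^1(A_{\ol K},\Q_\ell)$ lies in $\Phi_v(Y)$.

If $A$ is geometrically simple, this fails if and only if $G_\ell(A\times Y)\to G_\ell(Y)$ is an isogeny for one, or equivalently for every, prime $\ell$. In that case $\Gal(K_Y(A_\tors)/K_Y)$ has finite exponent.
\end{thm}

Thus finiteness can always be certified by a single reduction. The condition on eigenvalues is also sufficient for the cohomology with $\Q/\Z$-coefficients of any smooth projective variety in place of $A_\tors$. This is Theorem~\ref{criterion}, which contains the theorems of Ribet and of R\"ossler and Szamuely. The next result shows that Ribet's theorem holds over every field $K_Y$ up to finitely many exceptions.

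\begin{thm}\label{count}
Up to isogeny over $\ol K$, at most $2^{r(Y)-2}$ geometrically simple abelian varieties, defined over finite extensions of $K$, fail to be essentially torsion finite for $Y$. If $Y$ is an abelian variety of dimension $g$, there are at most $2^{g-1}$.
\end{thm}

For many $B$ the only exception is $B$ itself, so that the question of \cite{ADW} has a positive answer for all $A$.

\begin{thm}\label{generic}
Let $B/K$ be an elliptic curve, or an abelian variety with $\End(B_{\ol K})=\Z$ whose dimension is not divisible by $8$. Then every abelian variety $A/K$ with $\Hom(B_{\ol K},A_{\ol K})=0$ is essentially torsion finite for $B$.
\end{thm}

Finally we return to the Hodge theoretic form of the criterion.

\begin{thm}\label{hodge}
Let $B/K$ be an abelian variety that satisfies the Mumford--Tate conjecture, and let $A/K$ be any geometrically simple abelian variety. Then $A$ is essentially torsion finite for $B$ if and only if $\dim\MT(A\times B)>\dim\MT(B)$. If it is not, then $A\times B$ satisfies the Mumford--Tate conjecture.
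\end{thm}

We do not know how to remove the hypothesis on $B$ from this last statement. It plays no role in the other three theorems.

The proofs have three ingredients. (i) Serre's independence theorem \cite{SerreInd} allows us to study $K_Y$ one prime at a time. (ii) Hui \cite{Hui}, extending a method of Serre based on \cite{Nori}, approximates the Galois images modulo $\ell$ by reductive groups. These are not known to be independent of $\ell$ in general, but we only need a maximal torus through one fixed Frobenius element. A point of order $\ell$ over $K_Y$ yields a relation of bounded size between the weights of this torus, and hence one of finitely many congruences between Frobenius eigenvalues. (iii) For a simple abelian variety, the Weyl group and $\Gal(\Q)$ together permute the eigenvalues of a generic Frobenius element transitively. This makes the sufficient condition necessary.

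The tori in (ii) are constructed in Section~\ref{tori}, and (iii) is treated in Section~\ref{weights}. In Section~\ref{crit-sec} we combine (i) and (ii). Section~\ref{dom-sec} studies the exceptional abelian varieties, using ideas of Orr \cite{Orr} and Commelin \cite{Commelin}. The theorems above are proved in Section~\ref{proofs}.

\section{Notation}

We view $K$ as a subfield of $\C$, take $\ol K=\ol\Q\subset\C$, and fix an embedding $\ol\Q\to\ol\Q_\ell$ for each prime $\ell$. A {\em variety} is smooth, projective, geometrically connected and of positive dimension. For a variety $Z/K$ we put
$$H^i_\ell(Z)=H^i(Z_{\ol K},\Q_\ell),\qquad H_\ell(Z)=\bigoplus_iH^i_\ell(Z),$$
and we write $\rho_{\ell,Z}$ for the representation of $\Gal(K)$ on $H_\ell(Z)$. A bar, as in $\ol H{}^i_\ell(Z)$, denotes the semisimplified reduction modulo $\ell$ of a stable lattice. The group $G_\ell(Z)$ is the identity component of the Zariski closure of the image of $\rho_{\ell,Z}$. We do not assume that it is reductive; its rank $r(Z)$ is the dimension of a maximal torus. By the K\"unneth formula, $G_\ell(X\times Y)$ is a subgroup of $G_\ell(X)\times G_\ell(Y)$ which maps onto both factors.

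A finite place $v$ is {\em good} if all varieties under discussion have good reduction at $v$. Let $\Fr_v\in\Gal(K)$ be a geometric Frobenius element. The set $E^i_v(Z)\subset\ol\Q^\times$ of its eigenvalues on $H^i_\ell(Z)$, for $v\nmid\ell$, is independent of $\ell$ and stable under $\Gal(\Q)$ (cf.~\cite{WeilI}). So $\Phi_v(Z)$ is stable under $\Gal(\Q)$ as well.

For a field $L\subset\ol K$ and $e\ge1$, let $L^{(e)}$ be the fixed field of the set of $e$-th powers in $\Gal(L)$. It is the largest Galois extension of $L$ whose group is killed by $e$. Every finite extension of $L$ lies in some $L^{(e)}$. If $K'/K$ is finite, then $K'_Y=K'K_Y$, and each $(K'_Y)^{(e)}$ lies in some $K_Y^{(e')}$. The field $K_Y$ contains all roots of unity, because $\Q_\ell(-1)\subset H^2_\ell(Y)$.

\section{Tori in residual Galois images}\label{tori}

The aim of this section is Proposition~\ref{torus}, which places a power of any Galois element in a torus of bounded complexity that is almost contained in the Galois image modulo $\ell$.

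Let $T$ be a torus over $\F_\ell$. Its Frobenius endomorphism acts on the character group $X^*(T)$ as $\ell F$, where $F$ has finite order. We write $T(\F_\ell)^c$ for the subgroup of $c$-th powers.

\begin{defi}
Consider a family of pairs $(T,U)$, where $T$ is a torus over a varying prime field $\F_\ell$ and $U$ is a representation of $T$ over $\F_\ell$. The family is {\em bounded} if the triples formed by $X^*(T)$, the automorphism $F$ and the multiset of weights of $U$ fall into finitely many isomorphism classes.
\end{defi}

Boundedness is preserved if we apply a fixed tensor construction to $U$, pass to subquotients of $U$, or replace $T$ by the largest subtorus acting trivially on some subrepresentation.

\begin{lem}\label{separate}
Fix a bounded family and an integer $c\ge1$. For all members $(T,U)$ with $\ell$ sufficiently large the following hold.
\begin{enumerate}
\item[(a)] Every subspace of $U$ stable under $T(\F_\ell)^c$ is stable under $T$.
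\item[(b)] If $0$ is not a weight of $U$, then $T(\F_\ell)^c$ fixes no nonzero vector of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
We may fix the isomorphism class of the triple, and an $F$-invariant Euclidean norm on $X^*(T)\otimes\R$. The group $T(\F_\ell)$ is the kernel of the Lang isogeny, so the characters trivial on it form the lattice $(\ell F-1)X^*(T)$. We have $\|(\ell F-1)x\|\ge(\ell-1)\|x\|$. Hence for large $\ell$ this lattice contains none of the finitely many vectors $c(\chi-\chi')$, where $\chi\neq\chi'$ are weights of $U$ or zero. These characters therefore remain distinct on $T(\F_\ell)^c$, which gives both assertions.
\end{proof}

We use the following structure theorem.

\begin{thm}[{Hui \cite[Thm.~2.0.5]{Hui}}]\label{hui}
Let $Z/K$ be a variety and let $d\ge0$. There are a finite extension $K'/K$ and, for all large $\ell$, connected reductive $\F_\ell$-subgroups $\ol G_\ell\subset\GL(\ol H{}^d_\ell(Z))$ with the following properties. The image of $\Gal(K')$ is a subgroup of $\ol G_\ell(\F_\ell)$ whose index is bounded independently of $\ell$, and the representations $\ol H{}^d_\ell(Z)$ of the groups $\ol G_\ell$ have only finitely many different formal characters.
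\end{thm}

The weights of a faithful representation of a torus generate the character group and are permuted by $F$. So the last property says that the maximal $\F_\ell$-tori of the $\ol G_\ell$ form a bounded family. We need a version which treats all degrees together.

\begin{prop}\label{torus}
Let $Z/K$ be a variety. There are an integer $c\ge1$ and a bounded family such that, for all large $\ell$ and all $g\in\Gal(K)$, some member $(T,\ol H_\ell(Z))$ of the family has the following properties.
\begin{enumerate}
\item[(a)] An element of $T(\F_\ell)$ acts on $\ol H_\ell(Z)$ as the semisimple part of $g^c$.
\item[(b)] Every element of $T(\F_\ell)^c$ acts on $\ol H_\ell(Z)$ as an element of $\Gal(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m=\dim Z$ and $d=2m+1$. Choose an elliptic curve $C/K$, and let $U=H^d_\ell(Z\times C\times\PP^m)$. Then $U$ has as direct summands a Tate twist of $H^j_\ell(Z)$ for each odd $j$, and a Tate twist of $H^j_\ell(Z)\otimes H^1_\ell(C)$ for each even $j$. For $j=0$ this summand is $H^1_\ell(C)(-m)$. Consequently there are integers $a_j$, independent of $\ell$, such that each $H^j_\ell(Z)(a_j)$, and also $\Q_\ell(-d)$, is a direct summand of $U\oplus(U\otimes U^\vee)\oplus(U\otimes U)$. By the Brauer--Nesbitt theorem, $\F_\ell(-d)$ and all simple summands of the $\ol H{}^j_\ell(Z)(a_j)$ are Galois subquotients of
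$$\ol U{}'=\ol U\oplus(\ol U\otimes\ol U{}^\vee)\oplus(\ol U\otimes\ol U).$$

Apply Theorem~\ref{hui} to $\ol U$. There is an integer $c_0$, independent of $\ell$ and $g$, such that $g^{c_0}$ acts through $\ol G_\ell(\F_\ell)$ and every $c_0$-th power in $\ol G_\ell(\F_\ell)$ comes from $\Gal(K)$. Let $g_0\in\Gal(K)$ be the prime-to-$\ell$ part of $g^{c_0}$. On every Galois module over $\F_\ell$ it acts as the semisimple part of $g^{c_0}$. Its image $s\in\ol G_\ell(\F_\ell)$ lies in a maximal $\F_\ell$-torus $T_0$.

By Lemma~\ref{separate}(a), for large $\ell$ the torus $T_0$ preserves all Galois submodules of $\ol U{}'$. It therefore acts on each $\ol H{}^j_\ell(Z)(a_j)$, and through a character $\eta$ on $\F_\ell(-d)$. If an element of $T_0(\F_\ell)$ and an element of $\Gal(K)$ agree on $\ol U$, then they agree on all these modules.

Let $T$ be the identity component of the group
$$\{(t,u)\in T_0\times\Gm:\ \eta(t)=u^{-d}\},$$
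whose component group is killed by $d$. Let $(t,u)$ act on $\ol H{}^j_\ell(Z)=\ol H{}^j_\ell(Z)(a_j)(-a_j)$ as $u^{-a_j}t$. The pairs $(T,\ol H_\ell(Z))$ obtained in this way form a bounded family. If $\varepsilon$ is the cyclotomic character modulo $\ell$, then $(s,\varepsilon(g_0))^d$ lies in $T(\F_\ell)$ and acts as $g_0^d$. This proves (a) with $c=c_0d$. For (b), let $(t,u)\in T(\F_\ell)$ and choose $h\in\Gal(K)$ acting on $\ol U$ as $t^{c_0}$. Then $\varepsilon(h)^d=u^c$, so $h^d$ acts on $\ol H_\ell(Z)$ as $(t,u)^c$.
\end{proof}

\section{Frobenius eigenvalues and weights}\label{weights}

Here we translate multiplicative relations between Frobenius eigenvalues into statements about $\ell$-adic monodromy groups. We first collect the known results that we need.

\begin{thm}\label{known}
Let $Z/K$ be a variety.
\begin{enumerate}
\item[(a)] {\rm (Serre \cite{SerreRibet}, cf.~\cite{LP})} The rank $r(Z)$ is independent of $\ell$. After a finite extension of $K$, the image of $\rho_{\ell,Z}$ lies in $G_\ell(Z)$ for all $\ell$. The Frobenius eigenvalues of $Z$ at $v$ then generate a group of rank $r(Z)$ for a set of places $v$ of density one.
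\item[(b)] {\rm (Bogomolov \cite{Bogomolov}, together with \cite{FaltingsHT})} The image of $\rho_{\ell,Z}$ contains an open subgroup of $G_\ell(Z)(\Q_\ell)$.
\item[(c)] {\rm (Serre \cite[Thm.~1 and \S3]{SerreInd})} There is a finite extension $K'/K$ such that $\Gal(K')$ maps onto $\prod_\ell\rho_{\ell,Z}(\Gal(K'))$.
\end{enumerate}
\end{thm}

\begin{thm}\label{knownAV}
Let $A/K$ be an abelian variety. Put $G=G_\ell(A)_{\ol\Q_\ell}$ and $V=H^1_\ell(A)\otimes\ol\Q_\ell$.
\begin{enumerate}
\item[(a)] {\rm (Faltings \cite{Faltings})} The group $G$ is reductive, and its commutant in $\End(V)$ is the image of $\End(A_{\ol K})\otimes\ol\Q_\ell$.
\item[(b)] {\rm (Bogomolov \cite{Bogomolov})} The group $G$ contains the scalars.
\item[(c)] {\rm (Pink \cite[Thm.~3.18, Cor.~5.11]{Pink})} The group $G$ is generated by the images of cocharacters whose set of weights on $V$ is $\{0,1\}$. The weights of each irreducible constituent of $V$ form a single orbit of the Weyl group.
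\end{enumerate}
\end{thm}

We call a good place {\em generic} for $Z$ if its Frobenius eigenvalues generate a group of rank $r(Z)$. Passing to a finite extension of $K$ replaces eigenvalues by powers. It thus affects neither genericity nor the sets $\Phi_v$. In particular there are infinitely many generic places over any $K$.

Now let $Z=X\times Y$, and let $v\nmid\ell$ be good. Choose $k\ge1$ with $\rho_{\ell,Z}(\Fr_v^k)\in G_\ell(Z)$. The semisimple part $s$ of this element lies in a maximal torus $T$ of $G_\ell(Z)_{\ol\Q_\ell}$. The values at $s$ of the weights of $T$ on a cohomology group are the $k$-th powers of the Frobenius eigenvalues on that group. The weights generate $X^*(T)$, so $v$ is generic if and only if
\begin{equation}\label{eval}
X^*(T)\longrightarrow\ol\Q^\times,\qquad\chi\longmapsto\chi(s)
\end{equation}
is injective. We say that a weight is {\em $Y$-dependent} if it lies in the $\Q$-span of the weights on $H_\ell(Y)$. Equivalently, it is trivial on the largest subtorus of $T$ which acts trivially on $H_\ell(Y)$.

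\begin{lem}\label{dependent}
Suppose that $E^i_v(X)\cap\Phi_v(Y)=\emptyset$ for one good place $v$. Then the same holds at every place that is generic for $X\times Y$, and for every $\ell$ no weight on $H^i_\ell(X)$ is $Y$-dependent.
\end{lem}

\begin{proof}
In the notation above, let $\chi$ be a weight and $\alpha$ an eigenvalue with $\chi(s)=\alpha^k$. If $\chi$ is $Y$-dependent, then $\alpha\in\Phi_v(Y)$. At a generic place the converse holds, since (\ref{eval}) is injective. The first remark proves the assertion on weights for all $\ell$ prime to $v$. The second then proves the assertion at a generic place $w$, by taking $\ell$ prime to $v$ and $w$. For the prime $\ell$ below $v$, repeat the first step with a generic place not above $\ell$.
\end{proof}

\begin{defi}
The variety $Y$ {\em dominates} the abelian variety $A$ if $r(A\times Y)=r(Y)$.
\end{defi}

\begin{lem}\label{isogeny}
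Suppose that $Y$ dominates $A$. Then $E^1_v(A)\subset\Phi_v(Y)$ for all good $v$. For all $\ell$ the projection $G_\ell(A\times Y)\to G_\ell(Y)$ is an isogeny, and its kernel is killed by an integer independent of $\ell$.
\end{lem}

\begin{proof}
A maximal torus of $G_\ell(A\times Y)$ maps onto one of $G_\ell(Y)$, which has the same dimension. So all weights are $Y$-dependent, and the first assertion follows. The kernel $N$ of the projection has rank zero. It embeds as a normal subgroup in $G_\ell(A)$, so its identity component is reductive. Hence $N$ is finite. It is therefore central and lies in every maximal torus.

Fix two generic places of different residue characteristics. Choose $a\ge1$ such that, at both of them, the $a$-th power of each eigenvalue of $A$ lies in the group generated by the eigenvalues of $Y$. For a given $\ell$ we use (\ref{eval}) at one of the two places. It shows that $a\chi$ is an integral combination of weights on $H_\ell(Y)$, for each weight $\chi$ on $H_\ell(A)$. Thus $a$ kills $N$.
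\end{proof}

\begin{prop}\label{transitive}
Let $A$ be geometrically simple and let $v$ be generic for $A\times Y$. If $E^1_v(A)$ meets $\Phi_v(Y)$, then $Y$ dominates $A$.
\end{prop}

\begin{proof}
Fix $\ell$ with $v\nmid\ell$. We enlarge $K$ so that all endomorphisms of $A$ are defined over $K$ and we can take $k=1$. Then (\ref{eval}) identifies the set of weights on $H^1_\ell(A)$ with $E^1_v(A)$. The subset $P=E^1_v(A)\cap\Phi_v(Y)$ is stable under $\Gal(\Q)$. It is also the set of $Y$-dependent weights, so it is stable under the Weyl group of $G_\ell(A\times Y)$, which maps onto that of $G_\ell(A)$.

The centre $E$ of $\End(A)\otimes\Q$ is a number field. Decompose
$$H^1_\ell(A)\otimes\ol\Q_\ell=\bigoplus_{\tau\colon E\to\ol\Q}V_\tau .$$
By Theorem~\ref{knownAV}(a) the commutant of $G_\ell(A)$ on $V_\tau$ is a matrix algebra, so $V_\tau$ is isotypic. By Theorem~\ref{knownAV}(c) its weights form one Weyl orbit. As $P$ is nonempty, it contains all eigenvalues on some $V_\tau$.

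There is a polynomial $f\in E[t]$ such that $\Fr_v$ has characteristic polynomial $\tau(f)$ on $V_\tau$ for every $\tau$ (cf.~\cite[Thm.~2.1.2]{RibetRM}). So $\sigma\in\Gal(\Q)$ carries the eigenvalues on $V_\tau$ to those on $V_{\sigma\tau}$. It follows that $P=E^1_v(A)$. Hence all weights are $Y$-dependent, and $r(A\times Y)=r(Y)$.
\end{proof}

\section{A finiteness criterion}\label{crit-sec}

The following result is the central step of the article. Its proof uses no property of abelian varieties.

\begin{thm}\label{criterion}
Let $X$ and $Y$ be varieties over $K$. Suppose that $E^i_v(X)\cap\Phi_v(Y)=\emptyset$ for one good place $v$. Then for every $e\ge1$ the group
$$H^i(X_{\ol K},\Q/\Z)^{\Gal(K_Y^{(e)})}$$
is finite.
\end{thm}

\begin{proof}
Put $Z=X\times Y$ and $\Delta=\Gal(K_Y^{(e)})$. Let $K'$ be as in Theorem~\ref{known}(c), and choose $n\ge1$ such that $g^n\in\Gal(K')$ for all $g\in\Gal(K)$. We shall use independence in the following form.
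\begin{equation}\label{indep}
\text{If $h\in\Gal(K')$ acts trivially on $H_\ell(Y)$, then $\rho_{\ell,Z}(h^e)\in\rho_{\ell,Z}(\Delta)$.}
\end{equation}
Indeed, some $h'\in\Gal(K')$ has the same image as $h$ at $\ell$ and trivial image at all other primes. It lies in $\Gal(K_Y)$, so its $e$-th power lies in $\Delta$.

\smallskip
{\em Step 1: For each $\ell$ the group $H^i(X_{\ol K},\Q_\ell/\Z_\ell)^\Delta$ is finite.}
Let $N$ be the identity component of the kernel of $G_\ell(Z)\to G_\ell(Y)$. By Theorem~\ref{known}(b) and (\ref{indep}), the image of $\Delta$ contains the $e$-th powers of an open subgroup of $N(\Q_\ell)$. These are Zariski dense in $N$. A vector of $H^i_\ell(X)$ fixed by $\Delta$ is therefore fixed by $N$, and so all its weights are $Y$-dependent. By Lemma~\ref{dependent} it is zero.

Now $H^i(X_{\ol K},\Q_\ell/\Z_\ell)$ is a cofinitely generated $\Z_\ell$-module with rational Tate module $H^i_\ell(X)$. If its $\Delta$-invariants were infinite, they would contain a copy of $\Q_\ell/\Z_\ell$ and yield a nonzero fixed vector in $H^i_\ell(X)$.

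\smallskip
{\em Step 2: For large $\ell$ we have $\ol H{}^i_\ell(X)^\Delta=0$.}
Apply Proposition~\ref{torus} to $Z$ and $g=\Fr_v$. We obtain an integer $c$, a torus $T$ over $\F_\ell$, and an element $s\in T(\F_\ell)$ acting as the semisimple part of $\Fr_v^c$. By Proposition~\ref{torus}(b) and Lemma~\ref{separate}(a), for large $\ell$ the torus preserves the Galois submodules $\ol H{}^i_\ell(X)$ and $\ol H_\ell(Y)$ of $\ol H_\ell(Z)$. Let $S\subset T$ be the largest subtorus acting trivially on $\ol H_\ell(Y)$.

We claim that for large $\ell$ no weight $\chi$ of $T$ on $\ol H{}^i_\ell(X)$ is trivial on $S$. For such a weight there is a relation
$$a\chi=b_1\psi_1+\dots+b_m\psi_m,\qquad a\ge1,$$
where $\psi_1,\dots,\psi_m$ are the weights on $\ol H_\ell(Y)$. Since the family of tori is bounded, the integers $a,b_1,\dots,b_m$ can be chosen from a finite set independent of $\ell$. Evaluating at $s$, we find $\alpha\in E^i_v(X)$ and Frobenius eigenvalues $\beta_j$ of $Y$ at $v$ such that
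$$\alpha^{ca}\beta_1^{-cb_1}\cdots\beta_m^{-cb_m}-1$$
vanishes modulo a prime above $\ell$. Only finitely many algebraic numbers arise in this way, and none is zero, because $\alpha\notin\Phi_v(Y)$. This bounds $\ell$ and proves the claim.

Next let $t\in S(\F_\ell)$. Some $g\in\Gal(K)$ acts on $\ol H_\ell(Z)$ as $t^c$. Let $h\in\Gal(K')$ be the prime-to-$\ell$ part of $g^n$. As $t$ has order prime to $\ell$, the element $h$ acts on $\ol H_\ell(Z)$ as $t^{cn}$. In particular it acts trivially on $\ol H_\ell(Y)$. Thus $\rho_{\ell,Y}(h)$ lies in a pro-$\ell$ group, and is therefore trivial. By (\ref{indep}), some element of $\Delta$ acts on $\ol H_\ell(Z)$ as $t^{cne}$.

So a vector of $\ol H{}^i_\ell(X)$ fixed by $\Delta$ is fixed by $S(\F_\ell)^{cne}$. The pairs $(S,\ol H{}^i_\ell(X))$ form a bounded family. By the claim and Lemma~\ref{separate}(b), the vector is zero once $\ell$ is large.

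\smallskip
{\em Step 3: Conclusion.}
By comparison with singular cohomology, $H^*(X_{\ol K},\Z_\ell)$ is torsion free for large $\ell$. The $\ell$-torsion of $H^i(X_{\ol K},\Q_\ell/\Z_\ell)$ then has semisimplification $\ol H{}^i_\ell(X)$. By Step~2, almost all $\ell$-primary parts of $H^i(X_{\ol K},\Q/\Z)^\Delta$ vanish. The others are finite by Step~1.
\end{proof}

\begin{rem}
For $Y=\PP^1$ and odd $i$ the hypothesis always holds, and one recovers the finiteness theorems of \cite{RibetApp} and \cite{RS}. To see this, enlarge $K$ as in Theorem~\ref{known}(a), and take a generic place with prime residue field $\F_p$. By (\ref{eval}) the eigenvalues generate a torsion free group, which contains $p$. If $\alpha\in E^i_v(X)\cap\Phi_v(\PP^1)$, then $\alpha^2/p^i$ is a root of unity by purity, so $\alpha^2=p^i$. Then the conjugate $-\alpha$ is an eigenvalue too, and the group contains $-1$, a contradiction.
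\end{rem}

\section{Dominated abelian varieties}\label{dom-sec}

In this section we count the simple abelian varieties dominated by a given $Y$, and identify them in two situations. Domination is unchanged by isogenies and by finite extensions of $K$, which we make freely. The first proof is the counting of weights by which Orr \cite{Orr}, following Ribet, bounds the rank of $G_\ell(A)$ from below.

\begin{prop}\label{number}
Let $A_1,\dots,A_n$, with $n\ge1$, be geometrically simple abelian varieties dominated by $Y$, pairwise non-isogenous over $\ol K$. Then $n\le2^{r(Y)-2}$.
\end{prop}

\begin{proof}
Put $A=\prod_jA_j$ and $r=r(A)$. Lemma~\ref{isogeny}, applied at a good place generic for $A$, gives $r\le r(Y)$. Let $T$ be a maximal torus of $G=G_\ell(A)_{\ol\Q_\ell}$, and consider its cocharacters with weights $0$ and $1$ on $H^1_\ell(A)$. Their span in $X_*(T)\otimes\Q$ is stable under the Weyl group. By Theorem~\ref{knownAV}(c) it has nonzero projection to each simple factor of $G$, so it contains all coroots. By the same theorem it maps onto the rational cocharacter space of $G/G^{\rm der}$. Hence it is all of $X_*(T)\otimes\Q$.

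We can thus choose a basis consisting of the scalar cocharacter and $r-1$ of these cocharacters. A weight of $H^1_\ell(A)$ has value $1$ on the first basis vector, and value $0$ or $1$ on the others. So there are at most $2^{r-1}$ distinct weights.

By Theorem~\ref{knownAV}(a), different $A_j$ have no irreducible constituent in common. By Theorem~\ref{knownAV}(c) they then have no weight in common, and each has at least two weights. Therefore $2n\le2^{r-1}$.
\end{proof}

\begin{prop}\label{trivialend}
Suppose that $\End(B_{\ol K})=\Z$ and $8\nmid\dim B$. Then every geometrically simple abelian variety $A$ dominated by $B$ is isogenous to $B$ over $\ol K$.
\end{prop}

\begin{proof}
We work over $\ol\Q_\ell$. The representation $H^1_\ell(B)$ is irreducible. By Lemma~\ref{isogeny} and Theorem~\ref{knownAV}, the Lie algebra of $G_\ell(A\times B)$ is the direct sum of the scalars and of simple ideals $\mathfrak g_1,\dots,\mathfrak g_m$, and $H^1_\ell(B)=\bigotimes_jV_j$ with $V_j$ a nontrivial irreducible $\mathfrak g_j$-module. This tensor product is symplectic, so each $V_j$ is self-dual. Let $V'=\bigotimes_jV_j'$ be an irreducible constituent of $H^1_\ell(A)$. By Theorem~\ref{knownAV}(a) it suffices to show that $V_j'\cong V_j$ for each $j$.

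By Theorem~\ref{knownAV}(c) there is a cocharacter with weights $0$ and $1$ on $H^1_\ell(A\times B)$ whose derivative has a nonzero component $\mu$ in $\mathfrak g_j$. Since it has only two weights on $\bigotimes V_j$, its components in the other simple ideals vanish. By self-duality, $\mu$ has eigenvalues $\pm\frac12$ on $V_j$, and the scalar component is $\frac12$. It follows that $\mu$ has eigenvalues $\pm\frac12$ on $V_j'$ as well.

The pairs consisting of an irreducible module and a dominant coweight having exactly two eigenvalues on it, differing by $1$, are listed in \cite[Table~4.2]{Pink}. Up to diagram automorphisms they are:
$$\begin{array}{ll}
A_n:&(\text{standard},\omega_k^\vee)\text{ and }(\textstyle\bigwedge^k,\omega_1^\vee);\\
B_n:&(\text{spin},\omega_1^\vee);\\
C_n:&(\text{standard},\omega_n^\vee);\\
D_n:&(\text{standard},\omega_n^\vee)\text{ and }(\text{half-spin},\omega_1^\vee).
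\end{array}$$
In type $A_n$, self-duality of $V_j$ allows us to take $\mu=\omega_1^\vee$. Its eigenvalues on $\bigwedge^k$ are $\pm\frac12$ only for $2k=n+1$, so $V_j'\cong V_j$. In the other types $\mu$ determines the module, unless $\mathfrak g_j$ has type $D_n$ with $n\ge4$ and $\dim V_j=2^{n-1}$. If $n\ge5$, this gives $16\mid2\dim B$. If $n=4$, then $V_j$ is orthogonal, so another tensor factor is symplectic, and again $16\mid2\dim B$. Both cases are excluded by hypothesis.
\end{proof}

For the rest of this section we let all groups act on homology, and write $V_\ell(A)$ for the rational Tate module. Recall that $G_\ell(A)\subset\MT(A)_{\Q_\ell}$ by Deligne \cite{DeligneHodge}. The Mumford--Tate conjecture asserts equality. Commelin \cite{Commelin} proved it for $A\times B$ when it holds for both factors, by combining a compatibility of Frobenius classes with Faltings' theorem. We use the same two tools to obtain it from one factor when that factor dominates the other.

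\begin{prop}\label{MT}
Suppose that $B$ satisfies the Mumford--Tate conjecture and dominates $A$. Then $\MT(A\times B)\to\MT(B)$ is an isogeny, and $A\times B$ satisfies the Mumford--Tate conjecture.
\end{prop}

\begin{proof}
Fix $\ell$, and put $M=\MT(B)$ and $G=G_\ell(A\times B)_{\ol\Q_\ell}$. We may assume that $\Gal(K)$ acts through $G$. By Lemma~\ref{isogeny} the projection $G\to M_{\ol\Q_\ell}$ is an isogeny. Let $\wt M$ be the product of the connected centre of $M$ and the simply connected cover of $M^{\rm der}$, mapped to $M$ by $(z,x)\mapsto z^Nx$. For suitable $N$, the isogeny $\wt M\to M$ factors over $\ol\Q_\ell$ through $G$. Thus $V_\ell(A)\otimes\ol\Q_\ell$ is the base change of a representation $R$ of $\wt M_{\ol\Q}$.

\smallskip
{\em Step 1: A multiple of $R$ is defined over $\Q$.}
Let $v\nmid2\ell$ be generic for $A\times B$. By Kisin and Zhou \cite[Thm.~1.1]{KZ}, the geometric conjugacy class in $M$ of the Frobenius element at a good place of odd residue characteristic is defined over $\Q$. Hence a conjugate of the semisimple element $\Fr_v$ of $G$ lifts to some $\gamma\in\wt M(\ol\Q)$. If $n$ is the degree of $\wt M\to M$, then $\delta=\gamma^n$ is conjugate to $\sigma(\delta)$ for all $\sigma\in\Gal(\Q)$. The traces $\tr R(\delta^j)$ are traces of powers of Frobenius on $V_\ell(A)$, so they are rational. The conjugate representation ${}^\sigma\!R$ therefore satisfies
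$$\tr{}^\sigma\!R(\delta^j)=\sigma\big(\tr R(\sigma^{-1}(\delta)^j)\big)=\tr R(\delta^j)\qquad(j\in\Z).$$
As $v$ is generic, the powers of $\delta$ are Zariski dense in a maximal torus. So ${}^\sigma\!R\cong R$ for all $\sigma$, and some $R^{\oplus k}$ descends to a representation $W$ of $\wt M$ over $\Q$.

Let $M'$ be the image of $\wt M$ in $\GL(W)\times M$. Then $M'\to M$ is an isogeny. Over $\ol\Q_\ell$ it is identified with $G\to M$, in such a way that $W$ becomes $V_\ell(A)^{\oplus k}$.

\smallskip
{\em Step 2: $W$ is the homology of a complex abelian variety.}
Let $\mu$ be the Hodge cocharacter of $B$. A Hodge--Tate cocharacter of $A\times B$ at a place above $\ell$ takes values in $G$ and has weights $0$ and $1$. The Hodge--Tate comparison respects Hodge classes on abelian varieties (cf.~\cite{Blasius}). So the image of this cocharacter in $M$ is conjugate to $\mu$, after a suitable identification $\C_\ell\cong\C$. Since $M'$ and $W$ are defined over $\Q$, it follows that $\mu$ lifts to a cocharacter $\mu'$ of $M'_\C$ with weights $0$ and $1$ on $W$.

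Lifts of cocharacters through an isogeny are unique. Thus $\mu'$ and its complex conjugate define a lift $h'$ to $M'_\R$ of the Hodge structure $h$ of $B$. The weight cocharacter of $h'$ lifts that of $h$. By Theorem~\ref{knownAV}(b) and uniqueness, it is the scalar cocharacter of $W\oplus H_1(B,\Q)$. So $W$ has type $\{(-1,0),(0,-1)\}$. The group $M'/\Gm$ is isogenous to $M/\Gm$, so $h'(i)$ induces a Cartan involution on it. Hence $W$ is polarizable (cf.~\cite[\S1.1]{DeligneShimura}). We conclude that $W=H_1(A',\Q)$ for a complex abelian variety $A'$. The group $\MT(A'\times B)\subset M'$ maps onto $M$, and so it equals $M'$.

\smallskip
{\em Step 3: $A'$ is isogenous to $A^k$.}
For $\sigma\in\Aut(\C/\ol\Q)$ we have $\dim\MT({}^\sigma\!A'\times B)=\dim M$, because Hodge classes on abelian varieties are absolutely Hodge \cite{DeligneHodge}. So the Hodge structure of ${}^\sigma\!A'$ comes from a representation of a finite cover of $M$ and the unique lift of $h$. There are only countably many such integral Hodge structures. Thus $A'$ has countably many conjugates, and is defined over $\ol\Q$.

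After enlarging $K$, the Galois representation of $A'\times B$ takes values in $M'(\Q_\ell)$. That of $A\times B$ takes values in $G(\ol\Q_\ell)=M'(\ol\Q_\ell)$. Both lift the representation of $B$, so they agree on an open subgroup. By Faltings' theorem $A'$ is isogenous to $A^k$ over $\ol K$. Hence $\MT(A\times B)\cong M'$, which is isogenous to $M$. By Lemma~\ref{isogeny} every $\ell$-adic monodromy group of $A\times B$ has dimension $\dim M$, and both assertions follow.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

We first prove a more precise form of Theorem~\ref{main} for simple abelian varieties. It shows that over the fields $K_Y^{(e)}$ with $e$ sufficiently divisible, the torsion is either finite or everything.

\begin{thm}\label{precise}
Let $A/K$ be a geometrically simple abelian variety and $Y/K$ a variety. The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is not essentially torsion finite for $Y$.
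\item[(b)] $A(K_Y^{(e)})_\tors$ is infinite for some $e$.
\item[(c)] $A(K_Y^{(e)})_\tors=A(\ol K)_\tors$ for some $e$.
\item[(d)] $E^1_v(A)\subset\Phi_v(Y)$ for every good place $v$.
\item[(e)] $E^1_v(A)$ meets $\Phi_v(Y)$ for some place $v$ generic for $A\times Y$.
\item[(f)] $G_\ell(A\times Y)\to G_\ell(Y)$ is an isogeny for one, or for every, prime $\ell$.
\item[(g)] $Y$ dominates $A$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{isogeny} shows that (g) implies (d), and (f) for every $\ell$. Conversely (f) for one $\ell$ implies (g), since isogenies preserve ranks. Clearly (d) implies (e), and (e) implies (g) by Proposition~\ref{transitive}. So (d)--(g) are equivalent.

Each of (a) and (c) implies (b). We have $A(\ol K)_\tors\cong H^1(A^\vee_{\ol K},\Q/\Z)(1)$, the dual $A^\vee$ is isogenous to $A$, and the twist is trivial over $K_Y$. Thus (b) implies (e) by Theorem~\ref{criterion}.

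Finally assume (g). Choose a finite extension $K'/K$ such that $\Gal(K')$ acts through $G_\ell(A\times Y)$ for all $\ell$. By Lemma~\ref{isogeny} there is an $a\ge1$ such that $g^a$ acts trivially on all Tate modules of $A$, for every $g\in\Gal(K'_Y)$. This gives (c). Now fix $\ell$. The image of $\rho_{\ell,A\times Y}$ maps to that of $\rho_{\ell,Y}$ with finite kernel, and it has an open subgroup meeting this kernel trivially. Let $K''$ be the corresponding finite extension of $K$. Then $A[\ell^\infty]\subset A(K''_Y)$, which gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The second part is contained in Theorem~\ref{precise}. In the first part the condition is sufficient by Theorem~\ref{criterion}. Conversely, let $A$ be essentially torsion finite for $Y$. Over a finite extension $K'$ it is isogenous to a product of geometrically simple $A_j$, and each of these is essentially torsion finite for $Y$. Let $v$ be generic for $A\times Y$, and let $w$ be a place of $K'$ above $v$. Then $w$ is generic for each $A_j\times Y$, by the injectivity of (\ref{eval}). Theorem~\ref{precise} gives $E^1_w(A_j)\cap\Phi_w(Y)=\emptyset$ for all $j$. Hence $E^1_v(A)\cap\Phi_v(Y)=\emptyset$.
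\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Combine Theorem~\ref{precise} with Proposition~\ref{number}. If $Y$ is an abelian variety of dimension $g$, then $G_\ell(Y)\subset\mathrm{GSp}_{2g}$, so $r(Y)\le g+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
We may assume that $A$ is geometrically simple. For an elliptic curve $B$, Theorem~\ref{count} allows only one exceptional isogeny class, and $B$ itself is exceptional. In the other case apply Theorem~\ref{precise} and Proposition~\ref{trivialend}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hodge}]
If $\dim\MT(A\times B)=\dim\MT(B)$, the projection $\MT(A\times B)\to\MT(B)$ has finite kernel. So does its restriction to $G_\ell(A\times B)$, and $A$ is not essentially torsion finite for $B$ by Theorem~\ref{precise}. Conversely, if $A$ is not essentially torsion finite for $B$, then $B$ dominates $A$, and Proposition~\ref{MT} gives the remaining assertions.
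\end{proof}

\begin{thebibliography}{99}

\bibitem{ADW} J.~Achter, L.~Duan, X.~Wang, {\em On the essential torsion finiteness of abelian varieties over torsion fields}, arXiv:2305.19134.

\bibitem{Blasius} D.~Blasius, {\em A $p$-adic property of Hodge classes on abelian varieties}, in: Motives, Proc. Sympos. Pure Math. 55, Part 2 (1994), 293--308.

\bibitem{Bogomolov} F.~Bogomolov, {\em Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris 290 (1980), 701--703.

\bibitem{Commelin} J.~Commelin, {\em The Mumford--Tate conjecture for products of abelian varieties}, Algebr. Geom. 6 (2019), 650--677.

\bibitem{WeilI} P.~Deligne, {\em La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{DeligneShimura} P.~Deligne, {\em Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, Part 2 (1979), 247--289.

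\bibitem{DeligneHodge} P.~Deligne, {\em Hodge cycles on abelian varieties}, in: Lecture Notes in Math. 900, Springer (1982), 9--100.

\bibitem{Faltings} G.~Faltings, {\em Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem{FaltingsHT} G.~Faltings, {\em $p$-adic Hodge theory}, J. Amer. Math. Soc. 1 (1988), 255--299.

\bibitem{Hui} C.~Y.~Hui, {\em $\ell$-independence for compatible systems of (mod $\ell$) representations}, Compos. Math. 151 (2015), 1215--1241; arXiv:1305.2001.

\bibitem{KZ} M.~Kisin, R.~Zhou, {\em Independence of $\ell$ for Frobenius conjugacy classes attached to abelian varieties}, Ann. of Math. 202 (2025).

\bibitem{LP} M.~Larsen, R.~Pink, {\em A connectedness criterion for $\ell$-adic Galois representations}, Israel J. Math. 97 (1997), 1--10.

\bibitem{Lombardo} D.~Lombardo, {\em Non-isogenous abelian varieties sharing the same division fields}, Trans. Amer. Math. Soc. 376 (2023).

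\bibitem{Nori} M.~Nori, {\em On subgroups of $\GL_n(\F_p)$}, Invent. Math. 88 (1987), 257--275.

\bibitem{Orr} M.~Orr, {\em Lower bounds for ranks of Mumford--Tate groups}, Bull. Soc. Math. France 143 (2015), 229--246.

\bibitem{Pink} R.~Pink, {\em $\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. reine angew. Math. 495 (1998), 187--237.

\bibitem{RibetRM} K.~Ribet, {\em Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. 98 (1976), 751--804.

\bibitem{RibetApp} K.~Ribet, {\em Torsion points of abelian varieties in cyclotomic extensions}, Enseign. Math. 27 (1981), 315--319.

\bibitem{RS} D.~R\"ossler, T.~Szamuely, {\em Cohomology and torsion cycles over the maximal cyclotomic extension}, J. reine angew. Math. 752 (2019), 211--227.

\bibitem{Serre72} J.-P.~Serre, {\em Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

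\bibitem{SerreRibet} J.-P.~Serre, {\em Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, \OE uvres IV, no.~133, Springer (2000).

\bibitem{SerreInd} J.-P.~Serre, {\em Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. 88 (2013), 541--554.

\end{thebibliography}
\end{document}
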